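\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sub}{\subseteq}
\newcommand{\sset}[2]{\{\, #1 : #2\, \}}

\title[Free groups of zero-dimensional metric spaces]{A zero-dimensional metric space whose free topological groups are not zero-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Arhangel'skii, we prove in ZFC that there is a
zero-dimensional, completely metrizable space whose free, free Abelian and free
Boolean topological groups are not zero-dimensional.
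We also determine the hypothesis that is needed: a metrizable space is strongly
zero-dimensional if and only if the free topological groups of all its open
subspaces are zero-dimensional.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper concerns a long-standing question on the dimension of free topological groups.
All spaces are nonempty and Tychonoff.
A space $X$ is \emph{zero-dimensional} ($\ind X=0$) if it has a base of clopen sets.
It is \emph{strongly zero-dimensional} ($\dim X=0$) if, for any two disjoint
zero-sets, some clopen set contains the first and misses the second.
The \emph{free topological group} $F(X)$ is the free group on the set $X$,
topologized so that $X$ is a subspace and every continuous map from $X$ to a
topological group extends to a continuous homomorphism.
Restricting to Abelian groups, or to groups of exponent two, gives the
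\emph{free Abelian} and \emph{free Boolean} topological groups $A(X)$ and $B(X)$.
If one of these groups is zero-dimensional, then so is $X$.
The following question goes back to Arhangel'skii's work of
1981~\cite{Arhangelskii1981a,Arhangelskii1981b}:
\begin{quote}
If $X$ is a zero-dimensional metrizable space, must the groups $F(X)$ and $A(X)$
be zero-dimensional?
\end{quote}

For background, see \cite[Chapter~7]{AT2008} and the survey~\cite{Sipacheva2005}.
Arhangel'skii obtained a positive answer for strongly zero-dimensional metrizable
spaces~\cite{Arhangelskii1981a}, and thus for all separable ones.
Tkachenko~\cite{Tkachenko1983} and Sipacheva~\cite{Sipacheva2000} proved that
$A(X)$ and $F(X)$, respectively, are zero-dimensional for every strongly
zero-dimensional space $X$.
In the other direction, Shakhmatov~\cite{Shakhmatov1989} found a normal,
nonmetrizable, zero-dimensional space whose free topological group is not
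zero-dimensional.
Sipacheva~\cite{Sipacheva2006} showed that some zero-dimensional metrizable
space embeds in no zero-dimensional \emph{metrizable} group.
This does not decide the question, since free topological groups of nondiscrete
spaces are not metrizable.
As far as we know, the metrizable case has remained open.
We show that the answer is negative.

\begin{theorem}\label{thm:main}
There is a zero-dimensional, completely metrizable space $X$ such that none of the
groups $F(X)$, $A(X)$ and $B(X)$ is zero-dimensional.
There is also a zero-dimensional metrizable space of weight $\aleph_1$ with this property.
\end{theorem}

The weight $\aleph_1$ is the least possible for $F(X)$ and $A(X)$, by
Arhangel'skii's theorem.
The proof is short. It starts from a zero-dimensional metrizable space that is not
strongly zero-dimensional, such as Roy's~\cite{Roy1968}, and uses nothing about
how that space is built.
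We delete a closed set and multiply the remainder by a convergent sequence.
A small clopen neighborhood of the identity would then express the remainder as a
countable union of clopen subsets of the original space, and the deleted set is
chosen so that this is impossible.
The idea of turning a failure of strong zero-dimensionality into a failure of
zero-dimensionality at a single point appears in the work of
van Douwen~\cite{vanDouwen1973} and Przymusi\'nski~\cite{Przymusinski1974} on the
sum theorem for $\ind$. Here that point is the identity of the group.

For the group $F(X)$, conjugation can replace the convergent factor
(Proposition~\ref{prp:conjugation}).
It follows that \emph{every} metrizable space that is not strongly zero-dimensional
has an open subspace whose free topological group is not zero-dimensional.
This yields a converse to the theorems of Tkachenko and Sipacheva
(Theorem~\ref{thm:characterization}).
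Examples with additional properties are given in Theorem~\ref{thm:examples}.

\section{Auxiliary results}\label{sec:auxiliary}

We write $e$ for the identity of a group, and use multiplicative notation for all
three free groups.
The ordinal $\omega+1$ carries its order topology.
We use the following examples.

\begin{theorem}[Roy~\cite{Roy1968}; Kulesza~\cite{Kulesza1990}]\label{thm:Roy}
There is a completely metrizable space that is zero-dimensional but not strongly
zero-dimensional.
There is a metrizable space of weight $\aleph_1$ that is zero-dimensional but not
strongly zero-dimensional.
\end{theorem}

The next lemma is well known.

\begin{lemma}\label{lem:cozero}
A space $Z$ is strongly zero-dimensional if and only if every cozero subset of $Z$
is a union of countably many clopen sets.
\end{lemma}

\begin{proof}
Suppose that $Z$ is strongly zero-dimensional, and let $g\colon Z\to[0,1]$ be continuous.
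For each $n\ge1$, choose a clopen set that contains $g^{-1}[1/n,1]$ and misses
$g^{-1}(0)$. The union of these sets is $\sset{z}{g(z)>0}$.

Conversely, let $P$ and $Q$ be disjoint zero-sets.
Their complements are countable unions of clopen sets.
Thus there is a clopen cover $\sset{C_n}{n<\omega}$ of $Z$, each member of which
misses $P$ or misses $Q$.
Replacing $C_n$ by $C_n\setminus\bigcup_{k<n}C_k$, we may assume that the members
are pairwise disjoint.
The union of the members that meet $P$ is clopen, contains $P$, and misses $Q$.
\end{proof}

Call a continuous function $f\colon U\to[0,\infty)$ \emph{wild} if the space $U$ is
not a union of countably many clopen sets on each of which $f$ is bounded.

\begin{lemma}\label{lem:wild}
If a space $Z$ is not strongly zero-dimensional, then some nonempty cozero subspace
$U\sub Z$ carries a wild function.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cozero}, there is a continuous function $g\colon Z\to[0,1]$ such that
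the set $U:=\sset{z}{g(z)>0}$ is not a union of countably many clopen subsets of $Z$.
In particular, $U\ne\emptyset$.
Define $f:=1/g$ on $U$.

Let $C$ be a clopen subset of the space $U$, and suppose that $f\le r$ on $C$, where $r\ge1$.
Since $U$ is open in $Z$, so is $C$.
The set $g^{-1}[1/r,1]$ is closed in $Z$ and contained in $U$, and $C$ is a closed
subset of it. Thus $C$ is clopen in $Z$.
By the choice of $g$, countably many such sets $C$ cannot cover $U$.
\end{proof}

For a space $X$, let $\Delta_X:=\sset{(x,x)}{x\in X}$.
The following lemma reduces the problem to words of length two.

\begin{lemma}\label{lem:diagonal}
Suppose that $h\colon X\to[0,\infty)$ is continuous, and that the function
\[
(x,y)\longmapsto|h(x)-h(y)|
\]
is unbounded on every clopen set $O\sub X^2$ with $\Delta_X\sub O$.
Then none of the groups $F(X)$, $A(X)$ and $B(X)$ is zero-dimensional.
\end{lemma}

\begin{proof}
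Let $M$ be the family of finite unions of bounded intervals $[a,b)\sub[0,\infty)$,
including the empty union. It is a Boolean group under symmetric difference.
Let $\|E\|$ be the total length of a set $E\in M$.
The invariant metric $\|E\mathbin{\triangle}E'\|$ makes $M$ a topological group,
and the map $t\mapsto[0,t)$ is an isometric embedding of $[0,\infty)$ into $M$.

Let $G$ be one of the three groups.
The continuous map $x\mapsto[0,h(x))$ extends to a continuous homomorphism
$\varphi\colon G\to M$, and
\[
\|\varphi(xy^{-1})\|=|h(x)-h(y)|
\]
for all $x,y\in X$.
The set $N:=\sset{w\in G}{\|\varphi(w)\|<1}$ is an open neighborhood of $e$.
Suppose that there is a clopen set $W$ with $e\in W\sub N$.
The map $(x,y)\mapsto xy^{-1}$ from $X^2$ to $G$ is continuous, and thus the set
\[
O:=\sset{(x,y)\in X^2}{xy^{-1}\in W}
\]
is clopen. It contains $\Delta_X$, and $|h(x)-h(y)|<1$ for all $(x,y)\in O$.
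This contradicts the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $Z$ be any zero-dimensional space that is not strongly zero-dimensional.
By Lemma~\ref{lem:wild}, there are a nonempty cozero subspace $U\sub Z$ and a wild
function $f\colon U\to[0,\infty)$.
Let
\[
X:=U\times(\omega+1),
\]
and define $h\colon X\to[0,\infty)$ by
\[
h(z,n):=\frac{f(z)}{n+1}\quad(n<\omega),\qquad h(z,\omega):=0.
\]
The function $h$ is continuous, being the product of a continuous function on $U$
and a continuous function on $\omega+1$.

\begin{claim}\label{cl:space}
The space $X$ is zero-dimensional, and its weight is at most that of $Z$.
If $Z$ is metrizable or completely metrizable, then so is $X$.
\end{claim}

\begin{proof}
The weight of $Z$ is infinite, since $Z$ is not strongly zero-dimensional.
Each assertion now follows by passing to an open subspace and then to its product
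with a countable compact metric space.
\end{proof}

\begin{claim}\label{cl:unbounded}
The function $|h(x)-h(y)|$ is unbounded on every clopen set $O\sub X^2$ with
$\Delta_X\sub O$.
\end{claim}

\begin{proof}
Suppose that $|h(x)-h(y)|\le r$ for all $(x,y)\in O$.
For each $n<\omega$, let
\[
C_n:=\sset{z\in U}{((z,n),(z,\omega))\in O}.
\]
This set is the preimage of $O$ under a continuous map, so it is clopen in $U$.

For each point $z\in U$, the pairs $((z,n),(z,\omega))$ converge to the point
$((z,\omega),(z,\omega))$ of the open set $O$.
Thus $z\in C_n$ for all large $n$, and the sets $C_n$ cover $U$.

If $z\in C_n$, then
\[
\frac{f(z)}{n+1}=|h(z,n)-h(z,\omega)|\le r.
\]
Thus $f$ is bounded on each set $C_n$, contrary to its being wild.
\end{proof}

\begin{claim}\label{cl:groups}
None of the groups $F(X)$, $A(X)$ and $B(X)$ is zero-dimensional.
\end{claim}

\begin{proof}
By Claim~\ref{cl:unbounded}, Lemma~\ref{lem:diagonal} applies.
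\end{proof}

Take for $Z$ each of the two spaces in Theorem~\ref{thm:Roy}.
In the second case the weight of $X$ is exactly $\aleph_1$.
Indeed, a zero-dimensional second countable space carries no wild function, since
each of its points has a clopen neighborhood on which a given continuous function is
bounded, and the space is Lindel\"of.
Claims~\ref{cl:space} and~\ref{cl:groups} now give Theorem~\ref{thm:main}.
\qed

\section{Further results}\label{sec:further}

For the group $F(U)$, there is no need to multiply $U$ by a convergent sequence.
It suffices that $U$ contain one.

\begin{proposition}\label{prp:conjugation}
Suppose that a space $U$ carries a wild function and contains a nontrivial
convergent sequence. Then the group $F(U)$ is not zero-dimensional.
\end{proposition}

\begin{proof}
Let $f$ be wild, and let $s_n\to s$ in $U$, with $s_n\ne s$ for all $n<\omega$.
Discarding finitely many terms, we may assume that $f(s_n)\le f(s)+1$ for all $n$.
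Define
\[
a(x):=\max\{f(x),\,f(s)+1\}\qquad(x\in U).
\]
The function $a$ is continuous and positive, $f\le a$, and $a(s_n)=a(s)$ for all $n$.
Choose continuous functions $b_n\colon U\to[0,1]$ with $b_n(s)=0$ and $b_n(s_n)=1$,
and let $b:=\sum_{n}2^{-n}b_n$.
The function $b$ is continuous, $b(s)=0$, and $b(s_n)>0$ for all $n$.

Let $H$ be the group, under composition, of the maps $t\mapsto\alpha t+\beta$ of
$\R$ with $\alpha>0$ and $\beta\in\R$. It is a topological group with the topology
of $(0,\infty)\times\R$.
There is a continuous homomorphism $\varphi\colon F(U)\to H$ such that
\[
\varphi(x)(t)=a(x)t+b(x)\qquad(x\in U,\ t\in\R).
\]
Since $a(s_n)=a(s)$ and $b(s)=0$, the map $\varphi(s_ns^{-1})$ is the translation by
$b(s_n)$.
Conjugation by $\varphi(x)$ multiplies the length of a translation by $a(x)$. Thus
\begin{equation}\label{eq:conjugation}
\varphi(xs_ns^{-1}x^{-1})(0)=a(x)\,b(s_n)
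\end{equation}
for all $x\in U$ and $n<\omega$.

The set $N:=\sset{w\in F(U)}{|\varphi(w)(0)|<1}$ is an open neighborhood of $e$.
Suppose that there is a clopen set $W$ with $e\in W\sub N$.
For each $n<\omega$, the set
\[
C_n:=\sset{x\in U}{xs_ns^{-1}x^{-1}\in W}
\]
is clopen in $U$.
These sets cover $U$, because $xs_ns^{-1}x^{-1}\to e$ for each point $x\in U$.
By \eqref{eq:conjugation}, we have $f\le a<1/b(s_n)$ on $C_n$.
This is impossible, since $f$ is wild.
\end{proof}

We can now state the converse announced in the introduction.
Its forward direction rests on the theorems of Tkachenko~\cite{Tkachenko1983} and
Sipacheva~\cite{Sipacheva2000}: \emph{if $Y$ is strongly zero-dimensional, then the
groups $A(Y)$ and $F(Y)$ are zero-dimensional}.

\begin{theorem}\label{thm:characterization}
For a zero-dimensional space $Z$, the following assertions are equivalent:
\begin{enumerate}
\item $Z$ is strongly zero-dimensional.
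\item $F(U\times(\omega+1))$ is zero-dimensional for every nonempty cozero set $U\sub Z$.
\item $A(U\times(\omega+1))$ is zero-dimensional for every nonempty cozero set $U\sub Z$.
\end{enumerate}
For every metrizable space $Z$, assertion \textup{(1)} is also equivalent to the following one:
\begin{enumerate}
\setcounter{enumi}{3}
\item $F(U)$ is zero-dimensional for every nonempty open set $U\sub Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $U\sub Z$ be a nonempty cozero set.
Every cozero subset of $U$ is a cozero subset of $Z$.
By Lemma~\ref{lem:cozero}, the space $U$ is strongly zero-dimensional.
Since open subsets of a metrizable space are cozero, this gives (4).

The space $U\times(\omega+1)$ is strongly zero-dimensional, too.
To see this, let $g\colon U\times(\omega+1)\to[0,1]$ be continuous.
For each $n<\omega$, let
\[
P_n:=\sset{z\in U}{g(z,n)>0},\qquad
Q_n:=\sset{z\in U}{\min_{n\le k\le\omega}g(z,k)>0}.
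\]
Both sets are cozero in $U$; the minimum is continuous in $z$ because the interval
$[n,\omega]$ is compact. We have
\[
\sset{x}{g(x)>0}=\bigcup_{n<\omega}(P_n\times\{n\})\cup\bigcup_{n<\omega}(Q_n\times[n,\omega]).
\]
This is a countable union of clopen sets, and Lemma~\ref{lem:cozero} applies.
Thus (2) and (3) hold.

Assume that (1) fails.
If $Z$ is zero-dimensional, then (2) and (3) fail by Claim~\ref{cl:groups}.
Suppose that $Z$ is metrizable.
By Lemma~\ref{lem:wild}, some nonempty open subspace $U\sub Z$ carries a wild function $f$.
The space $U$ is not discrete, since otherwise the sets $f^{-1}[0,n]$ would be clopen.
Being metrizable, it contains a nontrivial convergent sequence.
By Proposition~\ref{prp:conjugation}, assertion (4) fails.
\end{proof}

The free groups in Theorem~\ref{thm:main} resemble Erd\H{o}s's space of rational
points in Hilbert space~\cite{Erdos1940}.
Clopen sets separate their points, but every nonempty clopen set is unbounded.

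\begin{proposition}\label{prp:Erdos}
Let $X$ be the space of Section~\ref{sec:proof}, and let $G$ be $F(X)$ or $A(X)$.
\begin{enumerate}
\item The identity of $G$ is an intersection of clopen subgroups.
\item There is a continuous homomorphism $\psi\colon G\to\R$ that is unbounded on
every nonempty clopen subset of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $w\ne e$, and let $x_1,\dotsc,x_k$ be the distinct letters of the reduced word $w$.
Partition $X$ into clopen sets $X_1,\dotsc,X_k$ with $x_i\in X_i$.
Map the set $X_i$ to the $i$th generator of the discrete free, or free Abelian,
group of rank $k$.
The kernel of the induced homomorphism is a clopen subgroup that omits $w$.

(2) Let $\psi$ be the continuous homomorphism that extends $h$.
Suppose that $\psi$ is bounded on a clopen set $C$, and that $w\in C$.
Then $\psi$ is bounded on the clopen neighborhood $W:=w^{-1}C$ of $e$.
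Since $\psi(xy^{-1})=h(x)-h(y)$, the clopen set
$\sset{(x,y)\in X^2}{xy^{-1}\in W}$ contradicts Claim~\ref{cl:unbounded}.
\end{proof}

\begin{theorem}\label{thm:examples}
Each of the following classes contains a zero-dimensional space $Y$ such that none of
the groups $F(Y)$, $A(Y)$ and $B(Y)$ is zero-dimensional:
\begin{enumerate}
\item The homogeneous, completely metrizable spaces.
\item The separable, locally compact Moore spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X$ and $h$ be as in Section~\ref{sec:proof}, with $X$ completely metrizable,
and let $Y:=X^\omega$.
The space $Y$ is zero-dimensional and completely metrizable.
By a theorem of Dow and Pearl~\cite{DowPearl1997}, the countable power of every
zero-dimensional first countable space is homogeneous.
Define $h'(y):=h(y_0)$ for $y\in Y$, and $\iota(x):=(x,x,\dotsc)$ for $x\in X$.
If $O\sub Y^2$ is clopen and contains $\Delta_Y$, then its preimage under
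$\iota\times\iota$ is clopen and contains $\Delta_X$.
Since $h'\circ\iota=h$, Claim~\ref{cl:unbounded} shows that $|h'(y)-h'(y')|$ is
unbounded on $O$. Apply Lemma~\ref{lem:diagonal}.

(2) Terasawa~\cite{Terasawa1980} proved that there is an almost disjoint family on
$\omega$ whose Isbell--Mr\'owka space $Z$ is not strongly zero-dimensional.
Every Isbell--Mr\'owka space is a zero-dimensional, separable, locally compact Moore space.
These properties pass to open subspaces and to products with $\omega+1$.
Apply the construction of Section~\ref{sec:proof} to $Z$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} answers Arhangel'skii's question in the negative, for both
$F(X)$ and $A(X)$, with no additional set-theoretic hypothesis.
It also settles the Boolean version of the question.
In particular, Shakhmatov's normal counterexample~\cite{Shakhmatov1989} can be
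replaced by a paracompact one.

Theorem~\ref{thm:characterization} shows that the hypothesis of Tkachenko and
Sipacheva is optimal in the following sense.
Consider any class of zero-dimensional spaces that is closed under passing to cozero
subspaces and under multiplication by $\omega+1$.
All members of the class have zero-dimensional free topological groups if and only if
all members are strongly zero-dimensional.
The same holds for free Abelian topological groups.

Two questions are not settled here.
First, we do not know whether a single metrizable space $X$ with $\ind F(X)=0$ must
be strongly zero-dimensional.
By Proposition~\ref{prp:conjugation}, the answer is positive if every metrizable space
that is not strongly zero-dimensional itself carries a wild function;
Lemma~\ref{lem:wild} provides one only on an open subspace.
Second, we have shown that the small inductive dimension of our groups is positive,
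but we have not computed it.

\end{document}
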